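\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The growth constant of well-spread planar order types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodman and Pollack and, independently, Alon showed in 1986 that $n$ labelled points in the plane have $n^{(4+o(1))n}$ order types. The number is now known to be $n^{4n}e^{O(n)}$, but the exponential factor has not been determined.

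We determine this factor for well-spread sets, that is, for subsets of the unit square with at most $n^{\e}$ points in any square of side $n^{-1/2}$ and no triangle of area below $\frac12\exp(-n^{\e})$. They have $(\gamma+o(1))^n n^{4n}$ order types, where $\gamma$ does not depend on the small constant $\e>0$ and is the value of an entropy maximisation problem. The lower bound is attained on a grid of polynomial size. The matching upper bound for arbitrary point sets remains open.
\end{abstract}

\section{Introduction}

\subsection{Overview of the new results}

The order type of a labelled planar point set records the orientation of each triple. We are interested in the number of order types up to a factor $e^{o(n)}$.

We find it for the point sets that have neither heavy clusters nor extremely thin triangles. The answer is $(\gamma+o(1))^n n^{4n}$, where $\log\gamma$ is the supremum of the differential entropy over an explicit family of probability measures on $\R^2\times\R^2$. This gives a lower bound on the number of all order types. We do not prove that this bound is sharp without the two restrictions; Section~\ref{se:end} explains where they are used. The formal statements are in Section~\ref{se:results}.

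\subsection{Counting order types}

For $x,y,z\in\R^2$ let $x\wedge y:=x_1y_2-x_2y_1$ and
\[
P(x,y,z):=x\wedge y+y\wedge z+z\wedge x,
\]
which is twice the signed area of the triangle $xyz$. For $x\in(\R^2)^n$ and a triple $e=\{i<j<k\}\subseteq[n]$, put $P_e(x):=P(x_i,x_j,x_k)$. If none of these numbers is zero, then the vector of their signs is the \emph{order type} of $x$. Let $N(n)$ be the number of order types.

The work of Goodman and Pollack~\cite{GP} and Alon~\cite{Alon}, with Warren's bound on sign patterns~\cite{Warren}, gives $N(n)=n^{4n}e^{O(n)}$. We refer to Goaoc and Welzl~\cite[Section~1.3.1]{GW} for the state of the counting problem. As far as we know, even the convergence of $N(n)^{1/n}/n^4$ is open.

Some order types need doubly exponential integer coordinates~\cite{GPS}, which has led to the study of restricted realisations. Caraballo et al~\cite{Car} found $n^{3n+o(n)}$ order types on a grid of polynomial size, and Scheucher~\cite{Sch} improved this to $n^{4n+o(n)}$. The precision needed for random point sets was studied by Devillers, Duchon, Glisse and Goaoc~\cite{DDGG}.

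\subsection{Well-spread sets and the variational problem}\label{se:results}

Let $Q:=[0,1]^2$. All squares in this paper are axis-parallel.

\begin{definition}
A configuration $x\in Q^n$ is \emph{$\e$-well-spread} if
\begin{itemize}
\item[(W1)] every square of side $n^{-1/2}$ contains at most $n^\e$ of its points, and
\item[(W2)] $|P_e(x)|\ge\exp(-n^\e)$ for every triple $e$.
\end{itemize}
Let $N_\e(n)$ be the number of order types of such configurations.
\end{definition}

A sample from any bounded density on $Q$ is $\e$-well-spread with probability $1-o(1)$. After scaling, (W1) holds for the dense sets of Valtr~\cite{Valtr}, and (W2) holds for all sets in general position with $o(n^\e)$-bit integer coordinates.

Let $\Omega:=Q\times[0,1]$, the second coordinate being a hidden label. Define $a^\perp$ by $\langle u,a^\perp\rangle=u\wedge a$, and let $e_\alpha:=(\cos\alpha,\sin\alpha)$.

\begin{definition}
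A \emph{kernel} is a Borel function $t:\Omega^3\to[-1,1]$ that changes sign when two arguments are swapped. Let $f$ be a bounded probability density on $Q$. The \emph{force} of $t$ with respect to $f$ is the map $w^t:\Omega\to\R^2$ given by
\begin{equation}\label{eq:force}
w^t(x,u):=\frac14\int t\big((x,u),(y,u'),(z,u'')\big)\,(y-z)^\perp f(y)f(z)\dd r\dd r'\dd u'\dd u''\dd\alpha,
\end{equation}
where $\alpha\in[0,\pi)$, $r,r'\in\R$, $y=x+re_\alpha$ and $z=x+r'e_\alpha$.
\end{definition}

Informally, every collinear triple pushes its three points along the gradient of $P$, with strength and direction chosen by $t$. Let $X$ have density $f$, and let $U$ be uniform in $[0,1]$ and independent of $X$. Write $\Ent$ for the differential entropy, which is $-\infty$ if there is no density. Define
\begin{equation}\label{eq:gamma}
\gamma:=\exp\Big(\sup_{f,t}\ \Ent\big(X,w^t(X,U)\big)\Big).
\end{equation}
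Proposition~\ref{pr:gamma} shows that $0<\gamma\le1/8$.

\begin{theorem}\label{th:main}
For every fixed $\e\in(0,10^{-7}]$ we have $N_\e(n)=(\gamma+o(1))^n\,n^{4n}$.
\end{theorem}

The lower bound holds in the following stronger form.

\begin{theorem}\label{th:lower}
At least $(\gamma-o(1))^n n^{4n}$ order types have a realisation $x\in Q^n$ with $O(\log n)$ points in every square of side $n^{-1/2}$ and with $|P_e(x)|\ge n^{-20}$ for all $e$. In particular, this many order types can be realised on the integer grid of side $n^{21}$.
\end{theorem}

Both bounds compare the number of order types with an integral of volumes of zonotopes. The link between zonoids and the density of intersection points is classical for random hyperplanes~\cite{SW}, and B\"urgisser and Lerario~\cite{BL} used it in real enumerative geometry. We estimate the integral by the method of types behind Sanov's theorem~\cite[Section~2.1]{DZ}.

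The main work is needed because our hypersurfaces $\{P_e=0\}$ are curved and are not in general position. In the upper bound we control their near-tangencies by polynomial approximation, in the spirit of Yomdin~\cite{Yomdin}. In the lower bound we destroy linear dependencies by a small random modification, an idea related to the pinning argument for sparse matrices~\cite{CEGHR}.

\subsection{Organisation of the paper}

Section~\ref{se:prelim} contains two estimates, on zonotopes and on almost collinear triples. Section~\ref{se:forces} treats the variational problem. The upper bound of Theorem~\ref{th:main} is proved in Section~\ref{se:upper}, and Theorem~\ref{th:lower} in Section~\ref{se:lower}. Three known results are stated in the appendix.

\section{Preliminaries}\label{se:prelim}

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $n$ is assumed to be large. The letters $c$ and $C$ denote positive constants whose values may change. Let $\varphi_s$ be the density of the Gaussian law $\mathcal N(0,s^2I)$ on $\R^m$. Completing the square gives, for $s'>s$,
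\begin{equation}\label{eq:gauss}
\varphi_s(p)\le\Big(\frac{s'}s\Big)^m\exp\Big(\frac{|p-p'|^2}{2(s'^2-s^2)}\Big)\,\varphi_{s'}(p').
\end{equation}

\subsection{Zonotopes}

Take finitely many vectors $a_j\in\R^d$ with weights $p_j\ge0$. Their \emph{zonotope} is $Z:=\sum_jp_j[-\frac12,\frac12]a_j$. For a set $G$ of indices, let $J_G$ be the matrix with rows $a_j$, $j\in G$, and let $p^G:=\prod_{j\in G}p_j$. Put $\Phi:=\sum_jp_j$ and $\cC:=[-\frac12,\frac12]^d$.

\begin{lemma}\label{lm:zono}
For all $\sigma,\rho>0$,
\[
\sum_{|G|\le d}\rho^{d-|G|}\,p^G\det(\sigma^2I+J_GJ_G^T)^{1/2}\le e^{\sigma\Phi/\rho}\vol(Z+\rho\cC).
\]
\end{lemma}

\begin{proof}
Let $J_{S,I}$ be the square submatrix with row set $S$ and column set $I$. By the Cauchy--Binet formula, the determinant above equals $\sum_{S\subseteq G}\sum_I\sigma^{2|G\setminus S|}(\det J_{S,I})^2$. Hence the left-hand side is at most
\[
\sum_{S,I}\rho^{d-|S|}p^S|\det J_{S,I}|\cdot\prod_j(1+\sigma p_j/\rho).
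\]
The sum over $S$ and $I$ equals $\vol(Z+\rho\cC)$ by Theorem~\ref{A:zono}.
\end{proof}

\subsection{Almost collinear triples}

Let $Q^+:=[-1,2]^2$ and $K\ge1$. Suppose that $Y$ and $Y'$ are independent and have densities at most $K$ supported on $Q^+$. For $x\in Q^+$,
\begin{equation}\label{eq:strip}
P(x,Y,Y')\text{ has density at most }CK/|x-Y|\text{ given $Y$, and at most $CK^2$ overall.}
\end{equation}
For a bounded Borel function $F$ supported on $(Q^+)^3$, define
\[
\int\delta(P-s)F:=\iint\frac1{|y-z|}\Big(\int_{\{x:\,P(x,y,z)=s\}}F(x,y,z)\Big)\dd y\dd z,
\]
the inner integral being with respect to length. Integrating this against $\phi(s)\dd s$ gives $\int\phi(P)F$.

Write $y=pe_\alpha^\perp+re_\alpha$ and $z=pe_\alpha^\perp+r'e_\alpha$. Then $\dd y\dd z=|r-r'|\dd\alpha\dd p\dd r\dd r'$. So, for $s=0$, we integrate $F$ over triples of points on a line and then over all lines. In particular, this integral is symmetric in the three points. With the first point fixed, it is the integration used in~\eqref{eq:force}.

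The derivative of $P$ at $(x,y,z)$ in direction $(v,v',v'')$ is
\[
D:=v\wedge(y-z)+v'\wedge(z-x)+v''\wedge(x-y).
\]
Let $(X,V)$ be a random pair, where $X$ has a bounded density $f$ on $Q^+$ and $|V|\le1$. Evaluate $P$ and $D$ on three independent copies of it. Define $A_s(X,V):=\int\delta(P-s)F$, where $F(x,y,z)$ is $f(x)f(y)f(z)$ times the conditional expectation of $|D|$ given the three positions.

\begin{lemma}\label{lm:stable}
Suppose that $X$ and $X'$ have densities at most $K$ on $Q^+$, that $|X-X'|\le\eta$, and that $|V|\le1$. Then, for every $s$,
\[
|A_s(X,V)-A_0(X',V)|\le CK^3(\eta+|s|)^{1/52}.
\]
The same holds if $|D|$ is replaced by $1$ in the definition of $A_s$.
\end{lemma}

\begin{proof}
For functions $f_1,f_2,f_3$ on $Q^+$ bounded by $K$, let $T_s(f_1,f_2,f_3):=\int\delta(P-s)f_1\otimes f_2\otimes f_3$. In the above coordinates,
\[
T_s(f_1,f_2,f_3)=\int f_2(y)f_3(z)\,\mathcal Rf_1\Big(\alpha,p\pm\frac s{r-r'}\Big)\dd\alpha\dd p\dd r\dd r',
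\]
where $\mathcal R$ is the Radon transform. Thus $|T_s|\le CK^2\min(\|f_1\|_1,\|\mathcal Rf_1\|_2)$.

The Fourier slice identity gives $\|\mathcal Rg\|_2^2=c\int|\hat g(\xi)|^2|\xi|^{-1}\dd\xi$. It also shows that shifting $p$ by $d$ changes $\mathcal Rg$ by at most $C|d|^{1/2}\|g\|_2$ in $L^2$. Since $|r-r'|^{-1/2}$ is locally integrable, we get $|T_s-T_0|\le CK^3|s|^{1/2}$.

We may assume that $\zeta:=(\eta+|s|)^{1/52}\in(0,1]$. Split the range of $(X,V)$ into $O(\zeta^{-4})$ cubes of side $\zeta$. Let $f_j$ and $f_j'$ be the densities of $X$ and $X'$ restricted to the event that $(X,V)$ lies in the $j$-th cube. Replacing $|D|$ by a suitable constant on each triple of these events changes both quantities by at most $C\zeta K^2$. The Fourier transform of $f_j-f_j'$ is at most $C\eta|\xi|$ in absolute value. Splitting the integral at $|\xi|=\eta^{-1/2}$ gives $\|\mathcal R(f_j-f_j')\|_2\le CK\eta^{1/4}$.

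For each triple of events, replace $T_s$ by $T_0$. Then use the symmetry of $T_0$ to replace the three densities one at a time. The total error is at most $CK^3(\zeta+\zeta^{-12}(\eta+|s|)^{1/4})=2CK^3\zeta$.
\end{proof}

\section{Properties of forces}\label{se:forces}

Fix a density $f\le K$ on $Q$ and give $\Omega$ the law of $(X,U)$. Let $\delta_\tau:=\frac1{2\tau}\mathbf 1_{[-\tau,\tau]}$ for $\tau>0$, and let $\delta_0:=\delta$. For $\omega=(x,u)$, define
\[
w^t_\tau(\omega):=\tfrac14\,\E\big[\delta_\tau(P(x,X',X''))\,t(\omega,\omega',\omega'')\,(X'-X'')^\perp\big],
\]
where $\omega'=(X',U')$ and $\omega''=(X'',U'')$ are independent points of $\Omega$. For $\tau=0$ this means~\eqref{eq:force}. We have $|w_\tau^t|\le CK^2$ by~\eqref{eq:force} and~\eqref{eq:strip}.

Let $v:\Omega\to\R^2$ be bounded. Since $t$ and $D$ are both alternating, $\E\langle v,w^t_\tau\rangle=\frac1{12}\E[\delta_\tau(P)\,tD]$. Taking $t=\sgn D$, we see that
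\begin{equation}\label{eq:dual}
\max_t\,\E\langle v,w^t_\tau\rangle=H_\tau(v):=\tfrac1{12}\,\E\big[\delta_\tau(P)\,|D|\big].
\end{equation}
The next lemma turns an approximate force into an exact one with almost no loss of entropy.

\begin{lemma}\label{lm:repair}
Let $0\le\tau\le c/K$ and $0<\zeta\le c/K^4$, where $c$ is a small absolute constant. Let $w:\Omega\to\R^2$ be bounded, with $\Ent(X,w)$ finite. Suppose that $\E\langle v,w\rangle\le H_\tau(v)+\zeta$ whenever $|v|\le1$. Then some kernel $t$ satisfies
\[
\Ent(X,w_\tau^t)\ge\Ent(X,w)-C(K^4\zeta)^{1/3}.
\]
\end{lemma}

\begin{proof}
First we construct a kernel whose force is pure noise. Define a symmetric matrix $\Gamma(x)$ by
\[
\langle v,\Gamma(x)v\rangle:=\tfrac14\E\big[\delta_\tau(P(x,X',X''))\,(v\wedge(X'-X''))^2\big].
\]
We claim that this is at least $cK^{-4}$ for every unit vector $v$.

Let $\tau>0$. Split the plane into sectors with apex $x$ and a common angle $\alpha\in[\tau/4,\tau/2]$. If $y,z\in Q$ lie in the same sector, then $|P(x,y,z)|\le\tau$. Discard the sectors that come within angle $c/K$ of $\pm v$, and those of mass below $\alpha/(8\pi)$. At least half of the mass remains. A strip $\{z:|v\wedge(y-z)|\le d\}$ meets a remaining sector in mass at most $Cd\alpha K^2$. For a suitable $d=cK^{-2}$, this is at most half of the mass $\mu$ of the sector. So the sector contributes at least $c\mu^2d^2/\tau\ge c\mu d^2$, and the claim follows by summation. For $\tau=0$, use rays in place of sectors.

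Enlarge the label $U$ by an independent uniform point $\xi$ of the unit disc. The new label space is again isomorphic to $[0,1]$. For a suitable $\kappa=cK^{-4}$, the field $v:=\kappa\Gamma(X)^{-1}\xi$ satisfies $|v|\le1/5$. So the corresponding function $D$ is a kernel, which we call $t_1$. As $\E\xi=0$, its force is $\kappa\xi$.

By~\eqref{eq:dual} and the Hahn--Banach theorem in $L^1$, there is a kernel $t_0$, not depending on $\xi$, with $\E|w-w_\tau^{t_0}|\le2\zeta$. Put $a:=(\zeta/\kappa)^{1/3}$ and $t:=(1-a)t_0+at_1$. Then
\[
Y:=w_\tau^t=(1-a)w+a\kappa(\xi+r),
\]
where $r$ is a function of $(X,U)$ with $\E|r|\le2a^2$. Given $(X,U)$, the vector $Y$ is a translate of $a\kappa\xi$. Writing $I$ for mutual information, we get
\begin{align*}
\Ent(Y\mid X)-\Ent(a\kappa\xi)&=I(Y;U\mid X)\ \ge\ I(Y;w\mid X)\\
&\ge\Ent((1-a)w\mid X)-\Ent(a\kappa(\xi+r)).
\end{align*}
Let $d(y)$ be the distance from $y$ to the unit disc. Gibbs' inequality with the density proportional to $e^{-d(y)/a}$ gives $\Ent(\xi+r)\le\Ent(\xi)+Ca$. Thus $\Ent(Y\mid X)\ge\Ent(w\mid X)-Ca$, as required.
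\end{proof}

\begin{proposition}\label{pr:gamma}
We have $0<\gamma\le1/8$.
\end{proposition}

\begin{proof}
The kernel $t_1$ above gives a finite entropy, so $\gamma>0$.

For a line $\ell$, put $\mu(\ell):=\frac12\iint_{\ell^2}|y-z|f(y)f(z)$. The integral of $\mu$ over all lines is $1/2$. Let $\ell_\alpha$ be the line through $x$ in direction $e_\alpha$. Every force at $x$ lies in the zonoid $\int_0^\pi\mu(\ell_\alpha)[-\frac12,\frac12]e_\alpha^\perp\dd\alpha$, whose area is
\[
\frac12\iint\mu(\ell_\alpha)\mu(\ell_{\alpha'})|\sin(\alpha-\alpha')|\dd\alpha\dd\alpha'.
\]
If $p$ and $p'$ are the offsets of the two lines, then $|\sin(\alpha-\alpha')|\dd x=\dd p\dd p'$. So this area has integral $1/8$ over $x\in\R^2$. Hence $(X,w^t)$ is supported on a set of volume at most $1/8$.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{th:main}}\label{se:upper}

Let $a:=10^{-5}$, so that $\e\le a/100$. Choose $\eta\sim n^{-1/10}$ and $b\sim n^{-1/2-2a}$ such that $1/\eta$ and $\eta/b$ are integers. Put
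\[
\sigma:=n^{-a},\qquad\beta:=\sigma b,\qquad\tau:=\sigma\beta,\qquad\rho:=n^{2-a/2},\qquad\theta:=\exp(-n^\e)/100.
\]
Split $Q^n\subseteq\R^{2n}$ into cubes of side $b$. A \emph{box} is such a cube that contains an $\e$-well-spread configuration.

For a box $B$, let $\mathcal F_B$ consist of all polynomials $P_e$ and the $4n$ functions ``coordinate minus constant'' that define the facets of $B$. For $F\in\mathcal F_B$, let $\ell_F$ be its linearisation at the centre of $B$. Let $B^+$ be the $2\beta\log n$-neighbourhood of $B$ in the maximum norm. Then $\vol B^+=e^{o(n)}b^{2n}$, and $|F-\ell_F|\le Cb^2$ on $B^+$.

For $G\subseteq\mathcal F_B$, let $J_G$ have rows $\nabla\ell_F$, $F\in G$. Let $m(G)$ be $2n$ minus the number of singular values of $J_G$ that are at least $\sigma$. Call $G$ \emph{feasible} if $|G|\le2n$ and some $x$ within $\theta$ of $B$ in the maximum norm satisfies $|F(x)|\le\theta$ for all $F\in G$.

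\subsection{From order types to critical points}

Take independent $\xi_F\sim\mathcal N(0,\theta^4)$, $F\in\mathcal F_B$, and $g\sim\mathcal N(0,\theta^{12}I_{2n})$. Let $Y(B,G)$ be the number of solutions $(x,\lambda)$ of
\begin{equation}\label{eq:KKT}
F(x)=\xi_F\quad(F\in G),\qquad\sum_{F\in G}\lambda_F\nabla F(x)=g,
\end{equation}
such that $x$ is within $\theta$ of $B$ and $\|\lambda\|_1\le\theta$.

\begin{claim}\label{cl:crit}
We have $N_\e(n)\le2\sum_B\sum_{G\text{ feasible}}\E\,Y(B,G)$.
\end{claim}

\begin{proof}
For each order type, choose a well-spread realisation and a box $B$ containing it. After moving each coordinate by at most $\theta$, we have a realisation in $B$ with $|F|\ge\theta$ for all $F\in\mathcal F_B$. Let $s_F$ be the sign of $F$ there.

Minimise $\langle g,x\rangle$ subject to $s_F(F(x)-\xi_F)\ge0$ for all $F$. With probability $1-o(1)$ we have $\|\xi\|_\infty\le\theta/4$, and then the domain is non-empty and compact. By Sard's theorem, almost surely the set $G$ of constraints active at a minimiser has linearly independent gradients. So $G$ is feasible and~\eqref{eq:KKT} holds with $s_F\lambda_F\ge0$.

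Almost surely no $\lambda_F$ vanishes. Indeed, by Sard's theorem again, the system for $G\setminus\{F\}$ has countably many solutions, and they do not depend on $\xi_F$. Hence $(G,x,\lambda)$ determines all signs $s_F$, and thus the order type.

It remains to show that $\|\lambda\|_1\le\theta$ with probability $1-o(1)$. Replace $\xi$ by $\xi+us$, where $u$ is uniform in $[0,\theta^4]$. This changes its law by $o(1)$ in total variation. The minimum $V(u)$ is non-decreasing in $u$ and varies by at most $\|g\|_1$. The latter is at most $n^2\theta^6$ with probability $1-o(1)$.

When the active gradients are independent, the implicit function theorem gives
\[
V(u')\le V(u)+\|\lambda\|_1(u'-u)+o(|u'-u|)
\]
on both sides of $u$. Thus $V'(u)=\|\lambda\|_1$ almost surely. The average of $V'$ is at most $n^2\theta^2$, so Markov's inequality finishes the proof.
\end{proof}

\subsection{The number of critical points}

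B\'ezout's theorem only gives $Y(B,G)\le C^n$. We show that the well-conditioned directions do not contribute.

\begin{lemma}\label{lm:elim}
Let $\Psi(z)=\Psi(0)+Az+\mathcal B(z,z)$ map $\R^d$ to itself, where $\mathcal B$ is a symmetric bilinear map of norm at most $M$. Let $r,s,\vartheta\in(0,\frac1{10})$ satisfy $Mr\le10^{-4}s$. Suppose that exactly $m$ singular values of $A$ are smaller than $s$. Let $\zeta$ be the sum of an $\mathcal N(0,\vartheta^2I)$ vector and an independent random vector. Then
\[
\E\,\big|\{z:|z|\le r,\ \Psi(z)=\zeta\}\big|\le C\big(C\log(d/\vartheta)\big)^m.
\]
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in the domain and in the range so that $z=(u,y)$ with $y\in\R^m$, $\Psi=(\Psi_1,\Psi_2)$, and $A$ is block diagonal with $\|A_1^{-1}\|\le1/s$ and $\|A_2\|\le s$. Condition on everything except the Gaussian part of $\zeta_2$. We may assume that $\Psi_1(u_0,y_0)=\zeta_1$ for some point of norm at most $r$.

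For complex $y$ with $|y|\le8r$, the map $u\mapsto u-A_1^{-1}(\Psi_1(u,y)-\zeta_1)$ is a contraction of the complex ball $|u-u_0|\le2r$. Its fixed point $u(y)$ is holomorphic in $y$, and every solution that we count has $u=u(y)$. This settles the case $m=0$.

The map $\psi(y):=\Psi_2(u(ry),ry)-\Psi_2(0)$ is holomorphic and bounded by $1$ for $|y|<8$. Let $p$ be its Taylor polynomial of degree $k$ and let $\iota:=2^{-k}$. Cauchy's estimates on complex lines show that $|\psi-p|\le\iota$ and $\|\psi'-p'\|\le\iota$ for $|y|\le1$. Take $k=O(\log(d/\vartheta))$ such that $3d^3\iota\le\vartheta$. By the area formula, the expectation in question is at most
\[
\int_{|y|\le1}|\det\psi'(y)|\,\varphi_\vartheta(\psi(y)-\mu)\dd y
\]
for some fixed $\mu$.

Let $\Xi_0$ and $\Xi$ be $m\times m$ matrices with independent entries, uniform in $[-m^2\iota,m^2\iota]$ and in $[-(m^2+1)\iota,(m^2+1)\iota]$ respectively. Since the determinant is affine in each entry,
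\[
|\det\psi'|\le\E|\det(\psi'+\Xi_0)|\le(1+m^{-2})^{m^2}\,\E|\det(p'+\Xi)|.
\]
Also $|\psi(y)-p(y)-\Xi y|\le\vartheta$. By~\eqref{eq:gauss}, the integral is therefore at most
\[
C2^m\,\E\int|\det(p'(y)+\Xi)|\,\varphi_{2\vartheta}(p(y)+\Xi y-\mu)\dd y.
\]
By the area formula and B\'ezout's theorem, this is at most $C2^mk^m$.
\end{proof}

\begin{claim}\label{cl:few}
Uniformly in $B$ and feasible $G$, we have $\E\,Y(B,G)\le e^{o(n)}n^{3\e m(G)}$.
\end{claim}

\begin{proof}
Call $i\in[n]$ a \emph{hub} if it lies in more than $n^a$ triples of $G$. There are at most $6n^{1-a}$ hubs. Split the range of each coordinate of each hub into $2n$ equal intervals. This gives $e^{o(n)}$ pieces.

Fix a piece and move the origin to its centre. Substitute $x_i=\tilde x_i/n$ for each hub $i$, and divide the two corresponding gradient equations in~\eqref{eq:KKT} by $n$. The solutions now lie in the ball of radius $r:=2b\sqrt n$.

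The quadratic part of the system comes from the trilinear form $\sum_e\lambda_eP_e''(u,u')$. By the Cauchy--Schwarz inequality and the rescaling, its norm is $M\le Cn^{a/2}$. Thus $Mr=o(\sigma)$. The linear part is block diagonal, with blocks $\tilde J$ and $\tilde J^T$. Outside the hub columns, $\tilde J$ differs from $J_G$ by at most $Cbn^{a/2}<\sigma/2$ in norm. So at most $2m(G)+24n^{1-a}$ singular values of the linear part are below $\sigma/2$. Apply Lemma~\ref{lm:elim} with $s=\sigma/2$ and $\vartheta=\theta^7$.
\end{proof}

\subsection{From critical points to zonotopes}

For $x\in B^+$, give $F\in\mathcal F_B$ the weight $p_F(x):=\varphi_\tau(\ell_F(x))$. Let $G$ be feasible, as witnessed by $x^0$. A Gaussian integration gives
\[
\int_{\R^{2n}}\varphi_\tau(J_Gu)\,e^{-|u|^2/(2\beta^2)}\dd u=(\sqrt{2\pi}\beta)^{2n-|G|}\det(\sigma^2I+J_GJ_G^T)^{-1/2}.
\]
The integrand is a multiple of a centred Gaussian density with covariance at most $\beta^2I$. So the region $\|u\|_\infty\le\beta\log n$ contributes at least half of the integral.

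Let $o:=(\ell_F(x^0))_{F\in G}$, so that $|o|^2\le Cnb^4$. Pairing $u$ with $-u$ shows that replacing $J_Gu$ by $J_Gu+o$ loses a factor of at most $\exp(|o|^2/(2\tau^2))\le C$ on this region. Hence
\begin{equation}\label{eq:one}
1\le C\beta^{|G|-2n}\det(\sigma^2I+J_GJ_G^T)^{1/2}\int_{B^+}p^G(x)\dd x.
\end{equation}

Put $\sigma_1:=2n^{3\e}\sigma$. Considering each singular value separately and using $n^{3\e}/\beta\le\rho$, we get
\[
n^{3\e m(G)}\beta^{|G|-2n}\det(\sigma^2I+J_GJ_G^T)^{1/2}\le\rho^{2n-|G|}\det(\sigma_1^2I+J_GJ_G^T)^{1/2}.
\]
Let $Z_B(x)$ be the zonotope of the vectors $\nabla\ell_F$ with weights $p_F(x)$, where only the triples are used. The facets would add a subset of $\rho\cC$. With $\Phi(x):=\sum_Fp_F(x)$, Claims~\ref{cl:crit} and~\ref{cl:few}, the bound~\eqref{eq:one} and Lemma~\ref{lm:zono} give
\begin{equation}\label{eq:upper}
N_\e(n)\le e^{o(n)}\sum_B\int_{B^+}e^{\sigma_1\Phi(x)/\rho}\vol\big(Z_B(x)+2\rho\cC\big)\dd x.
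\end{equation}

\subsection{Counting by types}

Fix a box $B$, a point $x\in B^+$ and a vector $w=(w_1,\dots,w_n)\in n^{-2}(Z_B(x)+2\rho\cC)$. Split $Q\times\R^2$ into cubes of side $\eta$. The \emph{cell} of $i$ is the cube containing $(x_i^B,w_i)$, where $x^B$ is the centre of $B$.

Let $i$ be uniform in $[n]$. Given $i$, let $(X',W')$ be uniform in the cell of $i$ and, independently, let $X$ be uniform in the square of side $\sigma\tau$ centred at $x_i$. The law of $(X',W')$ is the \emph{type} of $(B,w)$. By (W1), the densities of $X'$ and $X$ are at most $K_0:=Cn^\e$ and $K:=Cn^{10a+\e}$ respectively.

\begin{claim}\label{cl:type}
We have $\Phi(x)\le Cn^{3+2\e}$, $\max_i|w_i|\le n^{21a}$ and $\Ent(X',W')\le\log\gamma+o(1)$, uniformly in $B$, $x$ and $w$.
\end{claim}

\begin{proof}
Put $\tau':=(1+\sigma)\tau$. By~\eqref{eq:gauss}, if $F=P_e$ and $\|y-x\|_\infty\le\sigma\tau$, then
\begin{equation}\label{eq:smooth}
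p_F(x)\le(1+C\sigma)\,\varphi_{\tau'}(P_e(y)).
\end{equation}
Together with~\eqref{eq:strip}, this gives $|w_i|\le CK^2\le n^{21a}$.

Evaluate $P$ on three copies of $X$. Since $K^3\eta^{1/52}=o(\sigma)$, Lemma~\ref{lm:stable} with weight $1$ gives $\E\varphi_{\tau'}(P)\le CK_0^2$. By~\eqref{eq:smooth}, this implies the bound on $\Phi(x)$.

Represent $(i,W')$ as a function of $(X',U)$, where $U$ is uniform in $[0,1]$ and independent of $X'$. Take any $V=v(X',U)$ with $|V|\le1$, and put $v_j:=\E[V\mid i=j]$. The support function of the zonotope, Jensen's inequality and~\eqref{eq:smooth} give
\begin{align*}
\E\langle V,W'\rangle&\le\frac1n\sum_j\langle v_j,w_j\rangle+2\eta\\
&\le\frac1{2n^3}\sum_{F=P_e}p_F(x)\,\big|\langle\nabla\ell_F,(v_j)_j\rangle\big|+Cn^{-a/2}\\
&\le\frac{1+C\sigma}{12}\,\E\big[\varphi_{\tau'}(P)(|D|+Cb)\big]+Cn^{-a/2}.
\end{align*}
Here $P$ and $D$ are evaluated on three copies of $(X,V)$. By Lemma~\ref{lm:stable}, the last line is at most $H_0(v)+Cn^{-a/2}$, where $H_0$ is taken with respect to the density of $X'$. As $K_0^4n^{-a/2}=o(1)$, Lemma~\ref{lm:repair} for exactly collinear triples gives the entropy bound.
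\end{proof}

By the claim, at most $\sqrt n$ cells can occur, so there are $e^{o(n)}$ types. Consider a type with $n_1,n_2,\dots$ indices in the respective cells. The union of the sets $B\times\{w\}$ over the pairs of this type has volume at most
\[
\frac{n!}{n_1!\,n_2!\cdots}\,\eta^{4n}\le\exp\big(n\Ent(X',W')\big)\le(\gamma+o(1))^n.
\]
Moreover, $\sigma_1\Phi(x)/\rho=o(n)$ and $\vol B^+=e^{o(n)}\vol B$. Undoing the scaling of $w$ contributes a factor $n^{4n}$. Thus~\eqref{eq:upper} gives $N_\e(n)\le(\gamma+o(1))^nn^{4n}$.\qed

\section{Proof of Theorem~\ref{th:lower}}\label{se:lower}

Fix $f$ and $t$ such that $\mathcal E:=\Ent(X,w^t)$ is finite. Constants may now depend on $f$. Scaling the positions by a factor scales the force by its inverse, which preserves $\mathcal E$. So we may assume that $f$ is supported on $[0.45,0.55]^2$.

Let $L:=\log n$. We will use $n$ free points and $n_0=(1+o(1))n/L^2$ fixed points, called \emph{anchors}. Every large integer can be written as $n+n_0$ in this way. Since $n_0\log n=o(n)$, it suffices to find $n^{4n}e^{n\mathcal E-o(n)}$ order types with suitable realisations. Set
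\[
h:=\frac{L^7}{n^2},\quad\tau:=\frac{L^{22}}{n^2},\quad b:=\frac{L^{70}}{n^2},\quad\rho:=\frac{n^2}{L^9},\quad q:=\frac1{(\log L)^2},\quad g:=\lceil(\log L)^4\rceil.
\]

\subsection{Anchors}

\begin{lemma}\label{lm:anchors}
There are $n_0$ points in $Q$, with $O(L)$ of them in each square of side $n^{-1/2}$ and with $|P|\ge n^{-10}$ on all triples, such that the following holds. If $y\in[0.445,0.555]^2$ and no line through two anchors separates $y$ from $y'$, then $\|y-y'\|_\infty\le4h$.
\end{lemma}

\begin{proof}
Take independent uniform points. The first two properties hold with probability $1-o(1)$.

Fix a vertical segment $I\subseteq[0.44,0.56]^2$ of length $h/2$ and let $R:=[0.9,1]\times[0.49,0.51]$. For each anchor $p$ from the first half of the list that has abscissa at most $0.1$, mark all $p'\in R$ such that the line $pp'$ meets $I$. These lines have slope at most $1/2$ in absolute value.

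One anchor marks area at most $Ch$, and it marks a given point of $R$ with probability at least $ch$. By the bounded differences inequality, the marked area is at least $cn_0h$ with probability $1-e^{-cn_0}$. In that case, the second half of the anchors misses it with probability at most $\exp(-cn_0^2h)\le\exp(-cL^3)$.

Take a union bound over a net of polynomially many segments. We find that every vertical segment of length $h$ in the region meets an anchor line of slope at most $1/2$. The same holds with the axes swapped. Apply this just above, below, to the left and to the right of $y$. For $u=y'-y$ we get $|u_2|\le2h+|u_1|/2$ and $|u_1|\le2h+|u_2|/2$, as required.
\end{proof}

\subsection{The volume of a typical zonotope}

From now on, a triple means a triple of free points unless stated otherwise. For $x\in Q^n$, let $Z(x)$ be the zonotope of the vectors $a_e:=\nabla P_e(x)$ with weights $p_e:=\delta_\tau(P_e(x))$. Let $d_i$ be the number of triples $e\ni i$ with $p_e>0$, and let $T(x):=\{e:|P_e(x)|\le100b\}$. Call $x\in[0.45,0.55]^{2n}$ \emph{typical} if:
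\begin{itemize}
\item[(T1)] every square of side $n^{-1/2}$ contains at most $4L$ points;
\item[(T2)] $\sum_ep_e\le Ln^3$, $\sum_id_i^2\le L^{45}n$ and $|T(x)|\le L^{71}n$;
\item[(T3)] there is $T_0\subseteq T(x)$ with $|T_0|\le n/L$ such that the points of each triple in $T(x)\setminus T_0$ are at least $L^{-80}$ apart, and any $g$ or fewer such triples form a hypergraph forest.
\end{itemize}

A sample from $f$ is typical with probability $1-o(1)$. Indeed, (T1) follows from Chernoff's bound. By~\eqref{eq:strip}, we have $\E p_e\le C$, $\E d_i^2\le CL^{44}$ and $\E|T(x)|\le CL^{70}n$. Markov's inequality gives (T2).

For (T3), the expected number of triples in $T(x)$ with a pair closer than $L^{-80}$ is $O(n^3bL^{-80})=O(nL^{-10})$. Among the other triples, consider cycles of length $j\ge2$ in which each triple has a private vertex. Exposing the private vertices last shows that their expected number is at most $n^{2j}(CbL^{80})^j$. This is $n^{o(1)}$ for $j\le g$. Put the triples of both kinds into $T_0$. This suffices, since in a shortest cycle each triple has a private vertex.

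\begin{lemma}\label{lm:volume}
We have $\displaystyle\int_{x\text{ typical}}\vol(Z(x)+\rho\cC)\dd x\ge n^{4n}e^{n\mathcal E-o(n)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:stable}, $H_0(v)\le H_\tau(v)+o(1)$ uniformly over $|v|\le1$. So Lemma~\ref{lm:repair} gives a kernel $t'$ such that $w:=w^{t'}_\tau$ satisfies $\Ent(X,w)\ge\mathcal E-o(1)$.

Sample independent points $\omega_i=(x_i,u_i)$ of $\Omega$. Let $t'_e$ be the value of $t'$ on the triple $e$, and let $W:=\frac12\sum_et'_ep_ea_e\in Z(x)$. Given $\omega_i$, the mean of $W_i$ is $(n-1)(n-2)w(\omega_i)$. Its variance is $O(n^2/\tau+n^3L)$ by~\eqref{eq:strip}. Hence $\E|n^{-2}W_i-w(\omega_i)|\le CL^{-11}$.

Let $\mathcal A$ be the set of pairs $(x,z)$ such that $x$ is typical and $z$ is within $\ell^1$-distance $nL^{-10}$ of $n^{-2}Z(x)$. The random vector $(x_i,w(\omega_i))_{i\in[n]}$ lies in $\mathcal A$ with probability $\pi_n=1-o(1)$. It always lies in a fixed set of volume $e^{Cn}$. Therefore
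\[
n\Ent(X,w)\le\log2+\pi_n\log\vol\mathcal A+(1-\pi_n)Cn,
\]
which gives $\vol\mathcal A\ge e^{n\mathcal E-o(n)}$.

Finally, rounding each coordinate shows that the $\ell^1$-ball of radius $nL^{-10}$ is covered by $e^{o(n)}$ translates of $L^{-9}\cC$. So the fibre of $\mathcal A$ over $x$ has volume at most $e^{o(n)}n^{-4n}\vol(Z(x)+\rho\cC)$.
\end{proof}

The set $Z(x)+\rho\cC$ is itself a zonotope. Its generators are the triples and $2n$ \emph{pins}, namely the coordinate vectors with weight $\rho$. For a set $G$ of $2n$ generators with positive weights, let the \emph{mass} of $(x,G)$ be $p^G|\det J_G|\dd x$. By Theorem~\ref{A:zono}, Lemma~\ref{lm:volume} bounds the total mass from below.

Call $(x,G)$ \emph{good} if $x$ is typical and at most $n/L$ singular values of $J_G$ are below $\sigma:=L^{-14}$. Apply Lemma~\ref{lm:zono} to all generators, with $\rho/L^2$ in place of $\rho$. For typical $x$ we get
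\[
\sum_{|G|=2n}p^G\det(\sigma^2I+J_GJ_G^T)^{1/2}\le e^{Cn/L^2}\vol(Z(x)+\rho\cC).
\]
If $(x,G)$ is not good, then its term on the left is at least $2^{n/(2L)}p^G|\det J_G|$. Hence the good pairs have total mass at least $n^{4n}e^{n\mathcal E-o(n)}$.

\subsection{Shattering}

\begin{lemma}\label{lm:shatter}
Let $(x,G)$ be good. Then there are a point $y$ with $\|y-x\|_\infty\le b$, a subset of $G$ consisting of triples $S$ and pins $\Pi$, and a set $E$ of triples disjoint from $S$, such that:
\begin{itemize}
\item[(a)] $|S|+|\Pi|\ge2n-4qn$, and the least singular value of $J_{S\cup\Pi}$ is at least $L^{-16}$;
\item[(b)] $y$ agrees with $x$ in the coordinates from $\Pi$;
\item[(c)] $|E|\le4qn$, and $|P_e(y)|\le b$ for all $e\in E$;
\item[(d)] for each $s\in\{\pm1\}^S$ there is $y^s$ with $\|y^s-y\|_\infty\le2L/n^2$ whose signs on $S$ are $s$ and whose signs outside $S\cup E$ do not depend on $s$;
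\item[(e)] in the union of $y^s$ with the anchors, all triples have $|P|\ge n^{-20}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell_e$ be the linearisation of $P_e$ at $x$. Its error is at most $Cb^2=n^{-4+o(1)}$ within distance $3b$ of $x$ in the maximum norm.

\medskip\noindent\textbf{Step 1: the point $y$.}
Take the matrix whose columns are the left singular vectors of $J_G$ with singular value at least $\sigma$. Apply Theorem~\ref{A:RI} to its rows, with $\kappa=1-1/L$. We get $G_1\subseteq G$ such that $|G\setminus G_1|=O(n/L)$ and the least singular value of $J_{G_1}$ is at least $L^{-16}$.

Let $u$ be the shortest vector that vanishes on the pins of $G_1$ and satisfies $\ell_e(x+u)=0$ for the triples of $G_1$. Then $|u|\le L^{16}\tau\sqrt{2n}$. So at most $2nL^{-64}$ points $i$ have $|u_i|>b$. Reset $u_i$ to zero at these points and put $y:=x+u$. By (T2) and the Cauchy--Schwarz inequality, these points lie in at most $n/L$ triples of $G_1$.

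Let $S_0$ consist of the triples of $G_1$ that avoid these points and are not in $T_0$. Let $\Pi$ be the set of pins of $G_1$. Then (b) holds, and $\ell_e(y)=0$ for $e\in S_0$.

\medskip\noindent\textbf{Step 2: there are no short dependencies.}
Let $e\in T(x)\setminus(T_0\cup S_0)$ and let $F\subseteq S_0$ have fewer than $g$ elements. Root the component of $e$ in the forest $F\cup\{e\}$ at $e$. Choose a vector $v$, supported on one point of $e$, with $\langle a_e,v\rangle=1$. Going away from the root, extend $v$ to one new point of each triple $e'$ so that $\langle a_{e'},v\rangle=0$. By (T3), each step increases the entries by a factor of at most $L^{80}$. Hence $|v|\le L^{O(g)}=n^{o(1)}$. So $a_e$ is at distance at least $n^{-o(1)}$ from the span of the rows of $J_F$.

\medskip\noindent\textbf{Step 3: destroying the long dependencies.}
Obtain $S$ from $S_0$ by deleting each triple independently with probability $q$. For $e$ as in Step~2, write
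\[
a_e=\sum_{e'\in S_0}c_{e'}a_{e'}+r,
\]
where $r$ is orthogonal to all these $a_{e'}$. If fewer than $g$ coefficients exceed $n^{-1.1}$ in absolute value, then Step~2 gives $|r|\ge n^{-o(1)}-Cn^{-0.1}$. Otherwise, with probability at least $1-(1-q)^g\ge1-L^{-100}$, a triple with such a coefficient is deleted. Then $a_e$ is at distance at least $L^{-16}n^{-1.1}$ from the row span of $J_S$.

So we can fix an outcome in which at most $3qn$ triples are deleted and this distance is at least $n^{-1.2}$ for all but $n/L$ of these triples $e$. In particular, (a) holds.

\medskip\noindent\textbf{Step 4: the points $y^s$.}
Let $z$ be $n^{-2}$ times a standard Gaussian vector in the null space of $J_S$. For each non-exceptional $e$ from Step~3, the probability that $|\ell_e(y+z)|\le n^{-3.3}$ is at most $n^{-0.1}$. Fix $z$ with $\|z\|_\infty\le L/n^2$ such that this inequality holds for at most $n/L$ of them.

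Let $E$ consist of all triples $e\notin S$ with $|\ell_e(y+z)|\le n^{-3.3}$. These triples satisfy $|P_e(y)|\le b$, so they lie in $T(x)$. Their number is at most $3qn+3n/L$, which gives (c).

For $s\in\{\pm1\}^S$, let $z^s$ be the shortest solution of $J_Sz^s=n^{-3.9}s$. Then $|z^s|\le n^{-3.4+o(1)}$. So $y+z+z^s$ satisfies (d), with $|P_e|\ge n^{-3.9}/2$ for all $e\notin E$.

Finally, add independent uniform noise from $[-n^{-5},n^{-5}]$ to each coordinate. This preserves (d). Consider any triple with at least one free point, anchors being allowed. Its other two points are at least $n^{-10}/2$ apart, except with probability $O(n^{-10})$. Hence it has $|P|<n^{-20}$ with probability $O(n^{-5})$. So some outcome $y^s$ satisfies (e).
\end{proof}

\subsection{The final count}

The point $y$ in Lemma~\ref{lm:shatter} can be chosen measurably in $x$, by taking the first suitable $G_1$ in a fixed order. Tile $\R^{2n}$ by a randomly shifted grid of cubes of side $Lh$. Each coordinate of $y$ is within $10h$ of a wall with probability $20/L$. So we can fix a shift and keep good pairs of at least half of the mass, such that each of their points $y$ has at most $80n/L$ such coordinates. Assign to each kept pair $(x,G)$ the pair $(B,S)$, where $B$ is the cube containing $y$.

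\begin{claim}\label{cl:mass}
The pairs assigned to a given $(B,S)$ have total mass at most $e^{o(n)}$.
\end{claim}

\begin{proof}
Fix also $\Pi$, and let $m:=2n-|S|-|\Pi|\le4qn$. All relevant points $x$ are within $2b$ of the centre of $B$ in the maximum norm. Let $J$ be the matrix $J_{S\cup\Pi}$ at one of them, and put $\Delta:=\det(JJ^T)^{1/2}$. At any other one, the matrix differs from $J$ by $O(b\sqrt n)$ in norm. By (a), the corresponding determinant is therefore at most $2\Delta$.

All generators have length at most $3$, and their total weight is at most $2Ln^3$. So, for each $x$,
\[
\sum_{G\supseteq S\cup\Pi}p^G|\det J_G|\le2\Delta\,(2\tau)^{-|S|}\rho^{|\Pi|}\,\frac{(6Ln^3)^m}{m!}.
\]
The vector $Jx$ lies in a fixed product of $|S|$ intervals of length $2\tau+Cb^2$ and, by (b), $|\Pi|$ intervals of length $Lh$. Each fibre of $J$ meets the range of $x$ inside an $m$-dimensional ball of radius $Cb\sqrt n$. Hence the relevant points $x$ have volume at most
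\[
2\Delta^{-1}(2\tau)^{|S|}(Lh)^{|\Pi|}\big(Cb\sqrt{n/m}\big)^m,
\]
where the last factor is $1$ if $m=0$. Since $\rho Lh=1/L$, the product of the two bounds is at most
\[
4L^{-|\Pi|}\big(CL^{71}(n/m)^{3/2}\big)^m\le L^{-|\Pi|}e^{o(n)}.
\]
It remains to note that $\sum_\Pi L^{-|\Pi|}=(1+1/L)^{2n}=e^{o(n)}$.
\end{proof}

Thus at least $n^{4n}e^{n\mathcal E-o(n)}$ distinct pairs $(B,S)$ occur. For each of them, fix one choice of $x$, $y$, $E$ and $(y^s)_s$. Let $\mathcal O_B$ be the set of order types, anchors included, of all the resulting configurations $y^s$ for the cube $B$.

Fix $B$ and one point $x$ chosen for it. By (c), every set $E$ chosen for $B$ is contained in $T(x)$. By (T2), there are at most $\exp(O(qn\log L))=e^{o(n)}$ such sets. For a given $E$, restrict the members of $\mathcal O_B$ to the free triples outside $E$. By (d), this family strongly shatters every $S$ that was chosen with $B$ and $E$. Theorem~\ref{A:shatter} now gives
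\[
\sum_B|\mathcal O_B|\ge n^{4n}e^{n\mathcal E-o(n)}.
\]

Suppose that one order type arises from both $y\in B$ and $y'\in B'$. Lemma~\ref{lm:anchors} gives $\|y-y'\|_\infty\le5h$. So $B'$ can differ from $B$ only in the coordinates where $y$ is near a wall. Hence each order type belongs to at most $2^{80n/L}$ of the sets $\mathcal O_B$.

We have found $n^{4n}e^{n\mathcal E-o(n)}$ order types. Their realisations have the required properties by (T1), Lemma~\ref{lm:anchors} and (e). Letting $\mathcal E$ approach $\log\gamma$ proves the first statement of Theorem~\ref{th:lower}. The second follows by rounding the coordinates. Since these realisations are $\e$-well-spread for every fixed $\e>0$, the proof of Theorem~\ref{th:main} is also complete.\qed

\section{Concluding remarks}\label{se:end}

We expect that $N(n)=(\gamma+o(1))^nn^{4n}$, but we have proved only the lower bound in this statement.

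Condition (W2) bounds the degree of the approximating polynomials in Lemma~\ref{lm:elim}. Without it, we cannot exclude that a system of about $2n$ collinearities has exponentially many real solutions very close to each other. Condition (W1) is used in Claim~\ref{cl:type}. Removing it would require dealing with configurations that are clustered at many scales.

We do not know the numerical value of $\gamma$. It would be interesting to decide whether the supremum in~\eqref{eq:gamma} is approached by densities that approximate, in an affine chart, the rotation-invariant measure on the projective plane.

\appendix
\section{Quoted results}

\begin{theorem}[See Shephard~\cite{Shephard}]\label{A:zono}
The zonotope of vectors $a_j\in\R^d$ with weights $p_j$ has volume $\sum_{|G|=d}p^G|\det J_G|$.
\end{theorem}

\begin{theorem}[Spielman and Srivastava~\cite{SS}]\label{A:RI}
Let $u_1,\dots,u_k\in\R^d$ satisfy $\sum_iu_iu_i^T=I$, and let $0<\kappa<1$. Then some $\lfloor\kappa^2d\rfloor$ of these vectors have a Gram matrix with least eigenvalue at least $(1-\kappa)^2d/k$.
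\end{theorem}

A family $\mathcal O\subseteq\{\pm1\}^T$ \emph{strongly shatters} $S\subseteq T$ if some sign vector on $T\setminus S$ has all its $2^{|S|}$ extensions in $\mathcal O$.

\begin{theorem}[Reverse Sauer inequality, see~\cite{BR}]\label{A:shatter}
A family $\mathcal O\subseteq\{\pm1\}^T$ strongly shatters at most $|\mathcal O|$ sets.
\end{theorem}

\end{document}
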